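\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Analytical theory of acoustic radiation from a vortex dipole crossing a barrier in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the sound emitted when a vortex dipole crosses a straight repulsive barrier in a two-dimensional Bose-Einstein condensate at zero temperature. The calculation rests on an exact acoustic form of the Gross-Pitaevskii equation. We first show, with no small parameter, that elastic scattering is impossible for any barrier height and width and any subsonic dipole speed. We then derive the radiated energy in two overlapping limits, a wide barrier and a slow dipole, without assuming that the barrier is weak. For a weak Gaussian barrier of height $V_0$ and width $w$ the results are explicit. The loss scales as $(V_0/w)^2$ up to logarithms, and becomes independent of the dipole size once this exceeds $w$. Repeated crossings annihilate the vortices, and we find the number of crossings required.
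\end{abstract}

\maketitle

\section{Introduction}

At zero temperature a quantized vortex in a Bose-Einstein condensate (BEC) can lose energy only to sound. Vortex dipoles are well suited to the study of this process. They can be created and tracked in experiments~\cite{neely,kwon}, and in a uniform condensate they do not radiate, since they belong to the Jones-Roberts (JR) family of travelling waves~\cite{jr}. Along this family the speed rises as the energy falls, and the two vortices merge at about $0.61$ times the speed of sound. A dipole that is made to radiate is therefore driven towards annihilation.

Suthar, Roy and Angom~\cite{suthar} found in simulations of the Gross-Pitaevskii equation (GPE) that a Gaussian barrier has this effect: the dipole emits sound at each crossing and annihilates after a few orbits in the trap. Griffin, Nazarenko and Proment~\cite{griffin} later mapped the loss numerically against barrier height and dipole size. On the analytical side, the ray theory of Mironov and Smirnov~\cite{smirnov} and the Snell's law of Cawte \emph{et al.}~\cite{cawte} describe the path of a dipole at constant energy. The radiation itself has been calculated for a vortex on a circular orbit~\cite{lundh,vinen}, for an oscillating ring in a uniform fluid~\cite{garcia}, and for dark solitons in one dimension~\cite{bilas,holmer}. To our knowledge there is no formula for the energy that a dipole loses at a barrier. Nor is it known whether a suitable speed, angle or barrier shape allows a silent crossing.

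In the present work we address both questions. We adapt Lighthill's acoustic analogy~\cite{lighthill} and the compact-source method of vortex sound~\cite{howe} to an inhomogeneous condensate. The emission is a form of acoustic transition radiation~\cite{pavlov}. We exclude elastic scattering by an exact argument, which uses the poles of a low-frequency amplitude in the manner of soft-photon theory~\cite{weinberg}. The formulas for the radiated energy are leading terms of asymptotic expansions, for which we give the small parameters but no rigorous error bounds.

Section~\ref{sec:bec} sets up the coupling between vortices and sound. Section~\ref{sec:res} contains the exact result, the radiated energy and the annihilation law. Section~\ref{sec:con} gives the conclusions.

\section{BEC with a vortex dipole}
\label{sec:bec}

We consider an unbounded planar condensate with chemical potential $\mu$, bulk density $n_\infty$ and healing length $\xi=\hbar/\sqrt{2m\mu}$. Lengths are measured in units of $\sqrt2\,\xi$, speeds in units of the bulk sound speed, potentials in units of $\mu$, and total energies in units of $\hbar^2n_\infty/m$. The GPE reads
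\begin{equation}
 i\partial_t\psi=-\tfrac12\nabla^2\psi+\left[V(y)+|\psi|^2-1\right]\psi .
 \label{gp}
\end{equation}
The barrier $V\geq0$ is smooth, is not identically zero, and decays at least exponentially together with its derivatives. Our main example is that of Ref.~\cite{suthar},
\begin{equation}
 V(y)=V_0\exp(-2y^2/w^2).
 \label{gauss}
\end{equation}
The ground-state density $n_0(y)$ obeys $0<n_0\leq1$ and tends to $1$ exponentially. A prime denotes $d/dy$.

\subsection{Coupling of vortices to sound}

We make the usual substitution $\psi=\sqrt{n_0}\,u$~\cite{lassoued} and define
\[
 \delta n=n_0(|u|^2-1),\qquad \mathbf j=n_0\,{\rm Im}(u^*\nabla u).
\]
Then $\partial_t\delta n+\nabla\cdot\mathbf j=0$ and $i\partial_tu=H$, where $H=-(2n_0)^{-1}\nabla\cdot(n_0\nabla u)+\delta n\,u$. The current obeys
\[
 \partial_t(j_i/n_0)=-\partial_i{\rm Re}(u^*H)+2\,{\rm Re}(H^*\partial_iu).
\]
The two terms follow from
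\begin{align*}
 {\rm Re}(u^*H)&=-\frac{\nabla\cdot(n_0\nabla|u|^2)}{4n_0}+\frac{|\nabla u|^2}{2}+\delta n|u|^2,\\
 2\,{\rm Re}(H^*\partial_iu)&=-\frac{\partial_j[n_0{\rm Re}(\partial_iu^*\partial_ju)]}{n_0}\\
 &\quad+\tfrac12\partial_i|\nabla u|^2+\delta n\,\partial_i|u|^2 .
\end{align*}
Using $|u|^2=1+\delta n/n_0$, we obtain
\begin{equation}
 \partial_tj_i+n_0\partial_i(\mathcal M\,\delta n)=-\partial_jT_{ij},
 \label{mom}
\end{equation}
with
\begin{align}
 T_{ij}&=n_0{\rm Re}(\partial_iu^*\partial_ju)+\tfrac12(\delta n)^2\delta_{ij},\\
 \mathcal Mf&=f-\frac{1}{4n_0}\nabla\cdot\left(n_0\nabla\frac{f}{n_0}\right).
\end{align}
The stress $T$ is smooth at the vortex cores. Half its trace is the density of the conserved excitation energy. With $\mathcal K=-\nabla\cdot n_0\nabla$, the continuity equation and Eq.~(\ref{mom}) give
\begin{equation}
 (\partial_t^2+\mathcal{KM})\,\delta n=\partial_i\partial_jT_{ij}.
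 \label{light}
\end{equation}
This equation is exact. Its left side is the Bogoliubov wave operator of the condensate with the barrier.

Both $\mathcal K$ and $\mathcal M$ are symmetric. Hence any solution $\Phi$ of $(\partial_t^2+\mathcal{MK})\Phi=0$ satisfies
\begin{equation}
 \frac{d}{dt}\int(\mathbf j\cdot\nabla\Phi-\delta n\,\partial_t\Phi)\,d^2r=\int T:\nabla\nabla\Phi\,d^2r .
 \label{wron}
\end{equation}
For a mode $\Phi\propto e^{i\omega t}$ we define the emission amplitude
\begin{equation}
 A=\int dt\int d^2r\;T:\nabla\nabla\Phi .
 \label{amp}
\end{equation}

For sound of wavelength much greater than $\xi$ we may set $\mathcal M=1$. Expand $\delta n=\sum_\nu a_\nu h_\nu$ in real orthonormal eigenfunctions of $\mathcal K$, with eigenvalues $\omega_\nu^2$. Each $a_\nu$ is a driven oscillator with energy $(a_\nu^2+\dot a_\nu^2/\omega_\nu^2)/2$, so the radiated energy is
\begin{equation}
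 E_{\rm rad}=\sum_\nu\frac{|A_\nu|^2}{2\omega_\nu^2}.
 \label{erad}
\end{equation}
The sum includes modes guided along the barrier. For scattering modes of unit amplitude it becomes $\int d^2k\,|A|^2/(8\pi^2k^2)$.

\subsection{Dynamics of the dipole}
\label{sec:dyn}

In a uniform condensate, a wave moving along $y$ with speed $U$ is a stationary point of $E-UP$. Its momentum is $P=-n_0\int x\,\Omega\,d^2r$, where $\Omega=\nabla\times(\mathbf j/n_0)$ is the vorticity. For every subsonic wave of finite energy, $\nabla u$ and $\delta n$ decay as $r^{-2}$~\cite{gravejat}, so $T=O(r^{-4})$.

The integral $Q_{ij}=\int T_{ij}\,d^2r$ follows from the virial relations~\cite{jr}. Split the energy into gradient and interaction parts, $E=E_x+E_y+E_{\rm int}$. Stretching $x$ gives $E_y+E_{\rm int}-E_x=UP$, and stretching $y$ gives $E_x+E_{\rm int}=E_y$. The shear $y\to y+\epsilon x$ leaves $P$ unchanged and gives $Q_{xy}=0$. Thus $UP=2E_{\rm int}>0$, $E=2E_y$, and
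\begin{equation}
 Q_{ij}=B\,\delta_{ij}+U_iP_j,\qquad B=E-\tfrac12UP>0,
 \label{Q}
\end{equation}
where $\mathbf P$ is parallel to $\mathbf U$.

Rescaling the GPE shows that $E(P,n_0)=n_0\,e(P/\sqrt{n_0})$, where $e$ is the JR dispersion relation at unit density. On a background that varies slowly across the dipole, this function is the Hamiltonian for the position $\mathbf X$ and momentum $\mathbf P$~\cite{smirnov}.

For well separated vortices at distance $d$,
\begin{equation}
 E=2\pi n_0\ln(d/r_c),\quad P=2\pi n_0d,\quad U=1/d,
 \label{pair}
\end{equation}
with $r_c\simeq0.483/\sqrt{n_0}$~\cite{cawte}. In the bulk this core length equals $\xi/1.464$.

\subsection{Long-wavelength sound near the barrier}
\label{sec:modes}

Consider modes $\Phi=h(y)e^{i(\omega t-k_xx)}$ with
\[
 \mathbf k=k(S,C),\qquad S=\sin\vartheta,\quad C=\cos\vartheta>0,
\]
and $\omega^2=k^2+k^4/4$. They satisfy
\begin{equation}
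 -(n_0h')'+n_0k_x^2h=\omega^2\mathcal M^{-1}h .
 \label{mode}
\end{equation}
The kernel of $\mathcal M^{-1}$ decays exponentially. Integrating Eq.~(\ref{mode}) twice therefore gives, for small $k$, a contraction on functions of slow exponential growth. Its solutions are analytic in $k_x^2$ and $\omega^2$, and approach plane waves exponentially fast on both sides. We choose the solution with
\begin{equation}
 h\to\begin{cases}e^{-ik_yy},&y\to+\infty,\\ a\,e^{-ik_yy}+b\,e^{ik_yy},&y\to-\infty .\end{cases}
 \label{jost}
\end{equation}

Write $h=1-ikC\,Y+k^2h_2+\dots$, and let $\chi=\mathcal M^{-1}1$ at $k_x=0$. The first two orders of Eq.~(\ref{mode}) give
\begin{align*}
 Y&=y-\int_y^\infty(n_0^{-1}-1)\,dy,\\
 n_0h_2'&=-C^2y+\int_y^\infty\left[(1-n_0)S^2-(1-\chi)\right]dy .
\end{align*}
These involve three lengths,
\[
 \ell_1=\!\int(n_0^{-1}-1),\quad \ell_2=\!\int(1-n_0),\quad \ell_3=\!\int(1-\chi),
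\]
where the integrals are over all $y$. Matching at $y\to-\infty$ yields $a+b=1+ikC\ell_1$ and $a-b=1+ik(\ell_2S^2-\ell_3)/C$, up to $O(k^2)$. Hence
\begin{equation}
 b=\frac{ik}{2C}\left(\ell_1C^2-\ell_2S^2+\ell_3\right)+O(k^2).
 \label{b}
\end{equation}
The vanishing of $b$ at $k=0$ is the known anomalous transmission of phonons~\cite{kagan}.

Clearly $\ell_1,\ell_2>0$. Multiplying $\mathcal M\chi=1$ by $\chi$ and integrating gives $\int(\chi-\chi^2)=\frac14\int n_0[(\chi/n_0)']^2$, so
\begin{equation}
 \ell_3=\int\left\{(1-\chi)^2+\tfrac14n_0\left[(\chi/n_0)'\right]^2\right\}dy\geq0 .
 \label{l3}
\end{equation}

Finally, let $\Phi_{\rm as}$ be either asymptotic form in Eq.~(\ref{jost}), extended to the whole plane. The expansion of $h$ shows that
\begin{equation}
 \nabla\nabla(\Phi-\Phi_{\rm as})=e^{i(\omega t-k_xx)}\left[kR_1+k^2R_2+O(k^3)\right].
 \label{hess}
\end{equation}
Here $R_1=-iC(1/n_0)'\,\hat y\hat y$. The tensor $R_2$ is a polynomial in $S$ and $C$ whose coefficients decay exponentially in $|y|$. The remainder is uniform in $y$, and decays exponentially on the side to which $\Phi_{\rm as}$ belongs.

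\section{Analytical results}
\label{sec:res}

\subsection{Absence of elastic scattering}
\label{sec:exact}

An elastic event is one in which a single travelling wave comes in and a single travelling wave goes out, with no sound. To make this precise, take two nonconstant subsonic travelling waves of finite energy in the uniform condensate. Let their velocities be $\mathbf U^\pm$, with $U_y^\pm\neq0$, and let their densities, currents and stresses be $\delta n^\pm$, $\mathbf j^\pm$ and $T^\pm$. Their positions at $t=0$ are arbitrary.

We call a smooth solution of Eq.~(\ref{gp}) \emph{elastic} if $\delta n-\delta n^\pm$ and $\mathbf j-\mathbf j^\pm$ tend to zero in $L^2$ as $t\to\pm\infty$, and if for every $\lambda>0$
\begin{equation}
 \int_{\pm t>0}\!dt\!\int\!d^2r\left[1+(|t|+|x|)e^{-\lambda|y|}\right]|T-T^\pm|<\infty .
 \label{rate}
\end{equation}
This asks for convergence at an integrable rate. It holds, for example, if $\int|T-T^\pm|\,d^2r=O(|t|^{-1-\epsilon})$ and $T$ keeps the $r^{-4}$ decay of a travelling wave about its centre.

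We now show that \emph{no elastic solution exists}. Suppose that one does. Reflecting $y$ if necessary, we take $U^-_y>0$. Let $\Phi^\pm$ be the asymptotic form of the mode (\ref{jost}) on the side where the wave is found as $t\to\pm\infty$. We split the amplitude as $A=\sum_\pm(I_1^\pm+I_2^\pm+I_3^\pm)$, where
\begin{align*}
 I_1^\pm&=\iint_{\pm t>0}T^\pm:\nabla\nabla\Phi^\pm,\\
 I_2^\pm&=\iint_{\pm t>0}(T-T^\pm):\nabla\nabla\Phi^\pm,\\
 I_3^\pm&=\iint_{\pm t>0}T:\nabla\nabla(\Phi-\Phi^\pm).
\end{align*}
The integrals $I_2^\pm$ and $I_3^\pm$ converge absolutely. This follows from Eqs.~(\ref{hess}) and (\ref{rate}) and the decay of $T^\pm$, whose weight on the far side of the barrier is $O(t^{-2})$. In $I_1^\pm$, each plane wave $e^{i(\omega t-\mathbf k\cdot\mathbf r)}$ contained in $\Phi^\pm$ contributes
\begin{equation}
 \mp i\,\frac{\mathbf{kk}:\widehat T^\pm(\mathbf k)}{\omega-\mathbf k\cdot\mathbf U^\pm}
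 \label{tail}
\end{equation}
times its coefficient. Here $\widehat T^\pm$ is the Fourier transform of $T^\pm$ at $t=0$, and the oscillating term at $t=\pm\infty$ is dropped.

The first step is to show that $A=0$. Apply Eq.~(\ref{wron}) to a smooth packet of modes with small $k$ and $C>0$. The first derivatives of the packet are bounded in $L^2$. Its group velocity is at least $1$, so it tends weakly to zero in the frame of either travelling wave. The integral on the left of Eq.~(\ref{wron}) therefore vanishes as $t\to\pm\infty$. The terms dropped in Eq.~(\ref{tail}) also vanish for a packet, by the Riemann-Lebesgue lemma. Thus $A$ averages to zero over every packet, and being continuous it is zero.

The second step is to expand at fixed $\vartheta$,
\[
 A=kA_1(\vartheta)+k^2A_2(\vartheta)+o(k^2).
\]
By dominated convergence, $I_2^\pm$ contributes only a polynomial in $S$ and $C$ to $A_2$. Equations~(\ref{hess}) and (\ref{rate}) show that $I_3^\pm$ contributes only polynomials to $A_1$ and $A_2$. In Eq.~(\ref{tail}), $\widehat T^\pm$ equals $Q^\pm$ plus a term linear in $\mathbf k$, up to $o(k)$. Hence $A_1$ and $A_2$ are rational in $S$ and $C$. They vanish for $|\vartheta|<\pi/2$, so they can have no poles at complex $\vartheta$.

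With $\hat k=(S,C)$, the first coefficient is
\[
 A_1=\frac{i\,\hat k\hat k:Q^-}{1-\hat k\cdot\mathbf U^-}-\frac{i\,\hat k\hat k:Q^+}{1-\hat k\cdot\mathbf U^+}+\text{polynomial}.
\]
For a velocity of magnitude $U$ and direction $\vartheta_0$, the function $1-\hat k\cdot\mathbf U$ has simple zeros at $\vartheta=\vartheta_0\pm i\eta$, where $\cosh\eta=1/U$. Different velocities have no zero in common. At such a zero, Eq.~(\ref{Q}) gives $\hat k\hat k:Q=B+P/U>0$. The poles of $A_1$ can therefore cancel only if $\mathbf U^+=\mathbf U^-\equiv\mathbf U$.

In that remaining case consider $A_2$. The reflected wave in $\Phi^-$, with direction $\tilde k=(S,-C)$, contributes by Eqs.~(\ref{b}) and (\ref{tail})
\begin{equation}
 -\frac{\ell_1C^2-\ell_2S^2+\ell_3}{2C}\;\frac{\tilde k\tilde k:Q^-}{1-\tilde k\cdot\mathbf U}.
 \label{pole}
\end{equation}
All other terms have only $C$ and $1-\hat k\cdot\mathbf U$ in their denominators. Since $U_y\neq0$, neither of these vanishes where $\tilde k\cdot\mathbf U=1$. At that point $\tilde k\tilde k:Q^->0$ as before, so the pole is absent only if $\ell_1C^2-\ell_2S^2+\ell_3=0$.

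There $C=\cos(\vartheta_0+i\eta)$, with $\vartheta_0$ the direction of $(U_x,-U_y)$. For oblique incidence $C^2$ is not real, and so $(\ell_1+\ell_2)C^2-\ell_2+\ell_3\neq0$. For normal incidence $C^2=1/U^2$, and
\[
 \ell_1C^2-\ell_2S^2+\ell_3=\frac{\ell_1+(1-U^2)\ell_2}{U^2}+\ell_3>0
\]
by Eq.~(\ref{l3}). In both cases $A_2$ has a pole, which is a contradiction.

The argument places no restriction on the height or width of the barrier, and covers reflection as well as transmission. It also covers barriers with $V_0>1$, where the Thomas-Fermi approximation fails.

\subsection{Effect of a wide barrier}
\label{sec:wide}

We now calculate the loss. From here on $w\gg1$ and $V_0<1$, so that $n_0=1-V$ and $\mathcal M=1$.

First let $w$ also be large compared with the dipole, at any fixed incident Mach number $0<M<1$. Near the dipole $T$ is that of the local travelling wave. Its tail is integrable, and the emitted modes vary on the scale $w$. To leading order we may thus put $T=Q(t)\,\delta(\mathbf r-\mathbf X(t))$. The deformation and higher moments of the dipole are smaller by the ratio of its size to $w$, and the stress of the emitted sound is of higher order still. Equation~(\ref{erad}) becomes
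\begin{equation}
 E_{\rm rad}=\sum_\nu\frac{1}{2\omega_\nu^2}\left|\int dt\,e^{i\omega_\nu t}\,Q(t):\nabla\nabla h_\nu(\mathbf X(t))\right|^2 .
 \label{larmor}
\end{equation}
Here $Q$ is given by Eq.~(\ref{Q}), and the path is fixed by conservation of $E$ and $P_x$.

This is the analogue of Larmor's formula for a dipole. It holds at any angle of incidence, and its only nonlinear input is the dispersion relation $e(P)$. If $\mathbf r$ and $t$ are rescaled by $w$, then $h_\nu\propto w^{-1}$, $\omega_\nu\propto w^{-1}$ and $A_\nu\propto w^{-2}$. Hence $E_{\rm rad}\propto w^{-2}$ at fixed height. The loss falls only algebraically with the width, even for an analytic barrier.

For a weak barrier at normal incidence, Eq.~(\ref{larmor}) can be evaluated. Using $y$ as the integration variable,
\begin{equation}
 A=\int\frac{dy}{U}\,e^{i\omega t(y)}\left[Q_{yy}h''-Q_{xx}k_x^2h\right],
 \label{Ay}
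\end{equation}
with $Q_{yy}=E+UP/2$ and $Q_{xx}=E-UP/2$. The term of order zero in $V$ vanishes because $M<1$.

At first order, take one Fourier component $n_0-1=\nu\propto e^{iqy}$. Below, $E$, $P$ and $B$ denote incident values, and $C$ takes either sign. Holding $n_0e(P/\sqrt{n_0})$ fixed gives
\begin{equation}
 \delta P=-\frac{B\nu}{M},\quad \delta U=\sigma\nu,\quad \sigma=\frac M2-E\frac{dM}{dE}.
 \label{sigma}
\end{equation}
It follows that $t(y)=y/M-\sigma\nu/(iqM^2)$ and $\delta(UP)=(P\sigma-B)\nu$. The $y$ integral selects
\[
 q=-\omega(1-MC)/M .
\]
At this $q$, the solution of Eq.~(\ref{mode}) is
\[
 h=e^{-ik_yy}(1-\rho\nu),\qquad \rho=\frac{M(C+MS^2)}{1-M^2C^2},
\]
and its correction term has wave number $\omega/M$ along $y$.

Collecting the changes in the timing, in $Q$ and in $h$, we find $A=(\omega^2/M)\widehat V(q)Z$, where $\widehat V$ is the Fourier transform of $V$ and
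\begin{align*}
 Z={}&\frac{\sigma C(B+MPC^2)}{1-MC}+\left(C^2-\tfrac12\right)(P\sigma-B)\\
 &-\rho\left[\frac{B+MP}{M^2}+BS^2\right].
\end{align*}
This simplifies to
\begin{align}
 Z(C)={}&\sigma\left[\frac{C(B+PC)}{1-MC}-\frac P2\right]-B\left(\frac CM+\frac12\right)\nonumber\\
 &-(P+MB)\,\frac{C+M(1-C^2)}{1-M^2C^2}.
 \label{Z}
\end{align}
The spectrum and angular distribution of the sound are then
\begin{equation}
 \frac{dE_{\rm rad}}{d\omega\,d\vartheta}=\frac{\omega^3Z^2}{8\pi^2M^2}\left|\widehat V\!\left(\frac{\omega(1-MC)}{M}\right)\right|^2 .
 \label{spec}
\end{equation}
Guided modes enter only at order $V_0^3$, since their amplitude carries an extra normalization factor of order $V_0^{1/2}$.

For the barrier (\ref{gauss}), $|\widehat V|^2=(\pi/2)V_0^2w^2e^{-q^2w^2/4}$. The spectrum peaks at $\omega=\sqrt6\,M/[w(1-MC)]$, and the total is
\begin{equation}
 E_{\rm rad}=\frac{V_0^2}{w^2}\,g,\qquad g=\frac{M^2}{2\pi}\int_0^{2\pi}\frac{Z(\cos\vartheta)^2\,d\vartheta}{(1-M\cos\vartheta)^4}.
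 \label{g}
\end{equation}

The function $Z$ has a pole at $C=-1/M$, where
\[
 Z\simeq\frac{(P+MB)(2-M^2)}{2M(1+MC)} .
\]
It is therefore not identically zero, and $g>0$ at every speed. As a check, for $q\to0$ this pole of $A$ agrees with the exact term (\ref{pole}) evaluated at $\ell_1=\ell_2=\widehat V(0)$ and $\ell_3=0$.

For $M\ll1$, Eq.~(\ref{pair}) gives $Z\simeq-(E+\pi)C/M$, and hence
\begin{equation}
 g\simeq\tfrac12(E+\pi)^2 .
 \label{gslow}
\end{equation}

\subsection{Slow dipole of arbitrary size}
\label{sec:slow}

The dipole in Ref.~\cite{suthar} is larger than the barrier width, which calls for a second expansion. Let the vortices move slowly, so that the emitted wavelength is large compared with both $w$ and $d$. The ratio $d/w$ and the height are arbitrary.

The leading term of $\nabla\nabla\Phi$ is now the term $kR_1$ in Eq.~(\ref{hess}). The quadrupole terms are smaller by the ratio of source size to wavelength. The same is true of the guided and grazing modes. Thus $A=-ikC\widehat F(\omega)$, where $\widehat F=\int Fe^{i\omega t}dt$ and
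\begin{equation}
 F(t)=\int T_{yy}\,(1/n_0)'\,d^2r .
 \label{F}
\end{equation}

To identify $F$, divide Eq.~(\ref{mom}) by $n_0$ and take the curl. This is the vorticity balance used in Ref.~\cite{jerrard}. Multiplying by $x$ and integrating by parts gives $F=-\frac{d}{dt}\int x\,\Omega\,d^2r$. For vortices of charge $q_i=\pm1$ this is $F=-2\pi\sum_iq_i\dot x_i$.

The angular integral in Eq.~(\ref{erad}) and Parseval's relation now give
\begin{align}
 E_{\rm rad}&=\frac1{8\pi}\int_0^\infty\omega\,|\widehat F(\omega)|^2d\omega\nonumber\\
 &=\frac1{16\pi}\iint\left[\frac{F(t_1)-F(t_2)}{t_1-t_2}\right]^2dt_1\,dt_2 .
 \label{douglas}
\end{align}
This holds at any angle of incidence. At normal incidence $F=2\pi\dot d$, so the sound is produced by the opening and closing of the pair. The double integral is unchanged under $F(t)\to F(\lambda t)$. The loss thus depends on the size and shape of the pulse $F$, but not on its duration.

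The function $d(t)$ follows from the point-vortex dynamics of an inhomogeneous condensate~\cite{ruban}. Let $G$ solve $-\nabla\cdot(n_0^{-1}\nabla G)=\delta$, and let $G(s;y)$ be its value for two points at the same $y$ and a distance $s$ apart. At normal incidence,
\begin{gather}
 E(d,y)=4\pi^2\left[G(r_c(y);y)-G(d;y)\right],\nonumber\\
 2\pi n_0\dot y=\partial_dE,\qquad F=2\pi\dot d=-\partial_yE/n_0 .
 \label{ham}
\end{gather}
Expanding in eigenfunctions of the nonnegative operator $-n_0\partial_yn_0^{-1}\partial_y$ gives
\[
 \partial_dE=2\pi^2\int e^{-\sqrt\lambda\,d}\,dm_y(\lambda)>0,
\]
where $m_y$ is its spectral measure at $y$. Moreover $E\sim2\pi\ln d$ at large $d$. Energy conservation therefore determines $d(y)$ uniquely, and $\dot y>0$. In this regime the pair always crosses, and Eqs.~(\ref{douglas}) and (\ref{ham}) give the loss by quadrature once $G$ is known.

If $d\ll w$ throughout the crossing, Eq.~(\ref{pair}) applies and everything is explicit:
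\begin{equation}
 F=(E+\pi n_0)\left(\frac1{n_0}\right)',\qquad t=\int r_c\,e^{E/2\pi n_0}\,dy .
\end{equation}

For a weak barrier and any $d/w$, we may instead insert the unperturbed dipole into Eq.~(\ref{F}). This requires $V_0\ln[\min(d,w)/r_c]\ll1$. Then
\[
 F(t)=\int\tau(y-t/d)\,V'(y)\,dy,\qquad \tau=\int T_{yy}\,dx .
\]
Outside the cores $T_{yy}=v_y^2$, where $\mathbf v$ is the flow of two point vortices. The function $(v_x-iv_y)^2$ is analytic above and below the pair and decays as $r^{-4}$, so its integral over $x$ vanishes. We may thus replace $v_y^2$ by $v^2/2=d^2/(2r_1^2r_2^2)$, where $r_{1,2}$ are the distances to the vortices. The result is
\[
 \tau(y)=\frac{\pi d^2}{|y|\,(d^2+4y^2)}\qquad(|y|\gg1).
\]
The total weight of $\tau$, including the cores, is fixed by Eq.~(\ref{Q}) to be $E+\pi$. For $q\ll1$ the cores are negligible in $\widehat\tau(q)-\widehat\tau(0)$. Hence $\widehat\tau=2\pi\mathcal L$, with
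\begin{equation}
 \mathcal L(q)=\ln\frac d{r_c}+\frac12-\int_0^\infty\frac{1-\cos(qds/2)}{s(1+s^2)}\,ds .
 \label{L}
\end{equation}

Substituting in Eq.~(\ref{douglas}) with $\omega=q/d$, we obtain for any barrier shape
\begin{equation}
 E_{\rm rad}=\frac\pi2\int_0^\infty q^3\,|\widehat V(q)|^2\mathcal L(q)^2\,dq .
 \label{weak}
\end{equation}
For the Gaussian barrier this is again $(V_0/w)^2g$, now with
\begin{equation}
 g=2\pi^2\int_0^\infty s\,e^{-s}\,\mathcal L(2\sqrt s/w)^2\,ds .
 \label{g2}
\end{equation}

For $d\ll w$ we have $2\pi\mathcal L=E+\pi$, and Eq.~(\ref{g2}) reduces to Eq.~(\ref{gslow}). The two expansions thus agree where they overlap.

For $d\gg w$ the integral in Eq.~(\ref{L}) tends to $\ln(qd/2)+\gamma$, with $\gamma$ the Euler constant, and $d$ drops out of $\mathcal L$. Under the weight $se^{-s}$, the variable $\ln s$ has mean $1-\gamma$ and variance $\pi^2/6-1$. The loss therefore saturates at
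\begin{equation}
 g_\infty=2\pi^2\left[\left(\ln\frac w{r_c}-\frac\gamma2\right)^2+\frac{\pi^2-6}{24}\right].
 \label{plateau}
\end{equation}
In physical units,
\begin{equation}
 E_{\rm rad}\simeq\frac{4\pi^2\hbar^2n_\infty}{m}\left(\frac{V_0\xi}{\mu w}\right)^2\left[\ln^2\frac{1.10\,w}{\xi}+0.16\right].
 \label{phys}
\end{equation}

\subsection{Energetics and annihilation}

Since the total energy is conserved, the dipole leaves with energy $E-E_{\rm rad}$. For well separated vortices,
\begin{equation}
 d_{\rm out}=d_{\rm in}\exp(-E_{\rm rad}/2\pi).
\end{equation}

Consider repeated normal crossings of identical weak Gaussian barriers, spaced widely enough that the sound from one crossing has dispersed before the next. The energy changes by $-(V_0/w)^2g(E)$ each time, with $g$ given by Eq.~(\ref{g}) or Eq.~(\ref{g2}). Let $E_c$ be the energy of the JR wave at which the vortices merge. The function $g$ is continuous and positive, so a dipole of initial energy $E_0$ reaches $E_c$ after a finite number of crossings,
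\begin{equation}
 \mathcal N\simeq\frac{w^2}{V_0^2}\int_{E_c}^{E_0}\frac{dE}{g(E)} .
 \label{N}
\end{equation}

The decay has two stages. While $d\gg w$, the separation after $j$ crossings falls geometrically,
\begin{equation}
 d_j=d_0\exp\left(-\frac{g_\infty V_0^2}{2\pi w^2}\,j\right).
\end{equation}
For $1\ll d\ll w$, Eq.~(\ref{gslow}) gives instead
\begin{equation}
 \frac1{E_j+\pi}=\frac1{E_0+\pi}+\frac{V_0^2}{2w^2}\,j .
\end{equation}
The last crossings, at Mach numbers up to $0.61$, are governed by Eq.~(\ref{g}).

With the $g$ of Eq.~(\ref{g}), the constant $K=\int_{E_c}^\infty dE/g$ is finite by Eq.~(\ref{gslow}). It depends only on the JR dispersion relation. Every dipole much smaller than the barrier width thus annihilates within about $K(w/V_0)^2$ crossings, whatever its initial size. For larger dipoles $\mathcal N$ grows only as $\ln d_0$.

For the parameters of Ref.~\cite{suthar}, taking $\xi\approx0.4\,\mu$m, one has $w\approx2.5\,\xi$ and $V_0\approx0.4\,\mu$. Equation~(\ref{phys}) then gives a contraction of about $20\%$ per crossing, which is compatible with the annihilation seen there in the fourth orbit. This is only an order-of-magnitude comparison. Those parameters lie at the edge of our expansions, and a closed trap returns the sound to the vortices.

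\section{Conclusions}
\label{sec:con}

We have given an analytical theory of the barrier-induced radiation found numerically in Refs.~\cite{suthar,griffin}. An exact argument shows that a travelling wave of the planar GPE cannot scatter elastically from a straight repulsive barrier, in the sense defined in Sec.~\ref{sec:exact}. The radiated energy is given asymptotically by Eq.~(\ref{larmor}) for a wide barrier at any Mach number, and by Eq.~(\ref{douglas}) for a slow dipole of any size. For weak barriers these reduce to the explicit formulas (\ref{spec}) and (\ref{weak}), and lead to the annihilation law (\ref{N}).

The saturation of the loss, Eq.~(\ref{phys}), has no adjustable parameter and could be tested in a large uniform trap. We have not tested the formulas against simulations. The size of the loss at a barrier as thin as the healing length, and the reabsorption of sound in a closed trap, remain to be calculated. Equation~(\ref{light}) is exact in both cases.

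\end{document}
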